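# Exceptional nexuses of exponentially high order in nonlinear resonator networks

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Nonlinearity allows the order of an exceptional point to exceed the number $N$ of resonators, but in known designs the order grows only linearly with $N$. Here we show that it can grow exponentially. We construct a network of $N=2m+2$ resonators, with saturable gain and one Kerr element, that hosts an asymptotically stable exceptional nexus of order $n=5^m$. Its oscillation frequency follows an $n$th-root law, and its winding numbers along two different loops are $n-1$ and $n$. Six resonators give order 25, whereas no six-resonator network whose only nonlinearity is one saturable gain can exceed order 11. An upper bound shows that exponential growth is the fastest possible, and a second construction achieves it with reciprocal couplings. We also give a stable fifth-order exceptional point of two resonators with real coupling. All results are analytical.

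**Introduction**

At an exceptional point (EP) of order $n$, $n$ eigenstates coalesce. An exceptional nexus (EX) is a higher-order EP at which exceptional arcs meet in a cusp, and it carries different winding numbers along different loops [1]. A linear system needs at least $n$ modes for an EP of order $n$. Bai and Xiao showed that saturable gain lifts this restriction, by realizing an EX of order three in two resonators [2]. Order five was then obtained in three resonators [3]. Wu et al. reached order up to $2N-2$ in $N$ resonators with saturable feedback and complex couplings, and observed order seven [4]. For two modes, a second saturable element strengthens the cube-root response [5], and four nonlinear eigenvectors can merge in an elliptic umbilic [6]. Ref. [7] reviews the field. To our knowledge, the order grows at most linearly with $N$ in all existing designs.

We show that two added resonators can multiply the order by five while the oscillating state remains stable. Several ingredients have precedents. Iterated powers are a classical source of exponential multiplicities in algebra [8]. Feed-forward chains show iterated root laws for the amplitude of a state that emerges from rest [9,10]. Our reciprocal network borrows the principle of the balanced amplifier [11]. The new step is to close a cascade on an exactly neutral oscillator. The root law then governs the *frequency* of a finite-amplitude state, and only one fluctuation mode besides the global phase becomes soft.

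**General theoretical analysis**

We consider $N$ resonators obeying

$$i\dot\psi_j=\sum_kH_{jk}\psi_k+\Big[\chi_j|\psi_j|^2+\frac{iG_j}{1+s_j|\psi_j|^2}\Big]\psi_j. \tag{1}$$

The complex matrix $H$ contains the resonance frequencies, linear losses and couplings. The Kerr coefficients $\chi_j$ are real, and the saturable gains have $G_j\ge0$ and $s_j>0$.

A steady state is a nonzero solution proportional to $e^{-i\omega\tau}$, where $\tau$ is time and $\omega$ is real. Once the global phase is fixed, it solves $2N$ real equations in $2N$ unknowns. Its *order* is its algebraic multiplicity as a solution of these equations. If the implicit function theorem eliminates all unknowns but one, the order is the multiplicity of the root of the remaining secular equation, as in Refs. [2,3]. *Stable* means asymptotically stable modulo the global phase.

Our network consists of a lossless Kerr resonator $a$, a linear lossy resonator $b$, and $m$ pairs of saturable resonators $(p_k,q_k)$:

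$$\begin{aligned}
\dot a&=[\epsilon+i(1-|a|^2)]\,a+\eta u_0-u_m, &\dot b&=a-b,\\
\dot p_k&=-L(|p_k|^2)\,p_k+u_{k-1}, &\dot q_k&=-M(|q_k|^2)\,q_k+u_{k-1}.
\end{aligned}\tag{2}$$

Here $u_0=i(a-b)$ and $u_k=q_k-p_k$ for $1\le k\le m$, so all couplings are linear. The real parameter $\epsilon$ is a small gain, and $\eta$ is a small real bypass coupling. The net losses are

$$L(I)=2-\frac1{1+I},\qquad M(I)=\frac32-\frac{1/2}{1+2I}. \tag{3}$$

Each is a constant loss minus a saturable gain, so Eq. (2) has the form of Eq. (1).

**Result 1.** *Let $m\ge1$ and $n=5^m$. At $\epsilon=\eta=0$, the state $a=b=1$, $p_k=q_k=0$, $\omega=0$ is a stable steady state of order $n$. The nearby steady states are the small real roots of*

$$\epsilon=F(\omega,\eta)=\omega^n[1+O(\omega)]-\frac{\eta\,\omega}{1+\omega^2}. \tag{4}$$

*Moreover:*

*(i) For $\eta=0$ there is exactly one nearby steady state. It is stable, and $\omega\simeq\epsilon^{1/n}$.*

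*(ii) Two arcs of order-2 EPs, $\epsilon\simeq\pm(n-1)(\eta/n)^{n/(n-1)}$ with $\eta>0$, meet in a cusp at the origin. Between them there are two stable states and one unstable state.*

*(iii) Arbitrarily small changes of the pumps and losses split the nexus into $n$ real steady states, of which $(n+1)/2$ are stable.*

The proof is in Supplementary Materials Secs. 1–3. The mechanism has three parts.

First, an isolated lossless Kerr resonator can oscillate at any intensity, with $\omega=|a|^2-1$. Only the returning signal $u_m$ selects a member of this family. Second, resonator $b$ acts as a notch filter and produces $u_0\simeq\omega$. Third, the two losses agree in value and slope at zero intensity:

$$L(I)-M(I)=\frac{I^2}{(1+I)(1+2I)}. \tag{5}$$

The linear and cubic responses of each pair therefore cancel *at every frequency*, leaving $u_k\simeq|u_{k-1}|^4u_{k-1}$. After $m$ pairs $u_m\simeq\omega^n$, and the power balance of $a$ reads $\epsilon\simeq\omega^n$.

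The topology of the nexus follows from Eq. (4). Its $n$ small complex roots scale as $\epsilon^{1/n}$ when $\eta=0$. When $\epsilon=0$, one root vanishes and the others scale as $\eta^{1/(n-1)}$. The discriminant of these roots has winding numbers

$$(\nu_\epsilon,\nu_\eta)=(n-1,\ n) \tag{6}$$

along small loops in complex $\epsilon$ and complex $\eta$. This pair is a spectral counterpart of the hybrid topological invariant of Refs. [1,2]. For the cubic of Ref. [2] it equals $(2,3)$, and for six resonators in Eq. (2) it equals $(24,25)$.

The perturbation can also be a detuning. With one more linear resonator of detuning $\Delta$, the response is $\omega\simeq\Delta^{1/n}$ (Sec. 2). This also covers odd $N$. We next bound the order from above.

**Result 2.** *Every steady state of Eq. (1) with finite order $n$ satisfies $n<\frac12N^29^N$. If no resonator has both nonlinearities, then $n<\frac12N^25^N$. If the only nonlinearity is one saturable gain, then $n\le2N-1$.*

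The proof, in Sec. 4, is a Bézout count. The base 5 is also known for the number of steady states of driven Duffing oscillators [12]. For $N\ge4$ resonators with at most one nonlinearity each, the largest stable finite order thus obeys

$$5^{\lfloor N/2\rfloor-1}\le n_{\max}(N)<\tfrac12N^25^N. \tag{7}$$

For every $N\ge6$, the cascade exceeds all networks whose only nonlinearity is one saturable gain:

| Resonators $N$ | 6 | 8 | 10 | 12 |
|---|---|---|---|---|
| Upper bound for one saturable gain | 11 | 15 | 19 | 23 |
| Stable order in Eq. (2) | 25 | 125 | 625 | 3125 |

The cascade has only $O(\log n)$ nonzero coefficients, whereas a generic root of multiplicity $n$ requires $n-1$ tuning parameters.

**Reciprocal realizations**

Equation (2) uses directional couplings, but exponential growth does not depend on them. Take stages $k=0,\dots,m$, each with four resonators $p_k^\pm,q_k^\pm$:

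$$\begin{aligned}
\dot a&=[\epsilon+i\chi(1-|a|^2)]\,a+2w_0,\\
\dot p_k^\pm&=-L_k(|p_k^\pm|^2)\,p_k^\pm+u_{k-1}\mp w_{k+1},\\
\dot q_k^\pm&=-M_k(|q_k^\pm|^2)\,q_k^\pm+u_{k-1}\pm w_{k+1}.
\end{aligned}\tag{8}$$

The forward and backward signals are

$$2u_k=q_k^++q_k^--p_k^+-p_k^-,\qquad 2w_k=q_k^+-q_k^-+p_k^+-p_k^-,$$

with $u_{-1}=a$ and $w_{m+1}=-u_m$. For $k\ge1$, $L_k=L$ and $M_k=M$. Stage 0 has $L_0(I)=2-2/(1+I)$ and $M_0=1$.

**Result 3.** *Let $m\ge1$, and let $\chi$ be any real number. After a constant rephasing of the amplitudes, Eq. (8) has the form of Eq. (1) with $H=H^{\mathsf T}$ and $N=4m+5$. At $\epsilon=0$ it has a stable steady state of order $n'=2\cdot5^m-1$. With $t=|a|^2-1$, the nearby steady states obey*

$$\epsilon=5^m(t/4)^{n'}[1+O(t)],\qquad \omega=\chi t+O(t^{n'}). \tag{9}$$

The proof is in Sec. 5. For $\chi\ne0$, the frequency follows an $n'$th-root law. For $\chi=0$, saturable gain is the only nonlinearity, and the root law appears in the intensity.

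The order can also be raised within two resonators with real coupling. We add a Kerr term to the dimer of Ref. [2]:

$$\begin{pmatrix}\omega_A+\chi I+ig(I)&\kappa\\ \kappa&-il\end{pmatrix}\begin{pmatrix}\psi_A\\ \psi_B\end{pmatrix}=\omega\begin{pmatrix}\psi_A\\ \psi_B\end{pmatrix},\qquad g(I)=\frac G{1+I}-\gamma, \tag{10}$$

where $I=|\psi_A|^2$. Let $l=\tan(3\pi/10)$, $\beta=\tan(2\pi/5)$ and $D=\beta^2-l^2$. For any $G>0.9$, choose

$$\gamma=\frac{\sec^5(3\pi/10)}{D^2},\qquad \kappa^2=\frac{\gamma D}{l},\qquad \chi=-\frac{\gamma\sec^5(2\pi/5)}{GD^2}. \tag{11}$$

To four digits, $l=1.376$, $\gamma=0.2482$, $\kappa^2=1.367$ and $\chi G=-1.534$.

**Result 4.** *With $\omega_A^*=\chi-\chi G/\gamma-5$, the secular equation of this dimer is exactly*

$$\omega_A-\omega_A^*=\frac{(\omega+1)^5}{(\omega^2+l^2)(\omega^2+\beta^2)}. \tag{12}$$

*The steady state at $\omega_A=\omega_A^*$ is stable and has order five. No choice of parameters in Eq. (10) with $l>0$ gives a higher finite order.*

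The proof is in Sec. 6.

**Conclusions**

We have shown that the largest order of a stable nonlinear EP is exponential in the number of resonators. The cusp and the path-dependent winding numbers of the third-order EX persist at order $5^m$, and all $5^m$ coalescing states can be made real.

Two questions remain open. Equation (7) places the base of the growth between $\sqrt5$ and $5$ without determining it. Our exponential constructions also use directional or dissipative couplings, and we have not achieved exponential growth with real couplings alone.

No experiment is reported here. As at other high-order EPs, mismatch between components unfolds the singularity, and relaxation slows down near it. We claim no improvement in signal-to-noise ratio, which is subject to separate limits [4,13].

**Supplementary Materials**

**Sec. 1. Stability criterion**

Remove the global phase by measuring all phases relative to one nonzero amplitude. This gives a real analytic system $\dot z=V(z,\epsilon,\mu)$ of dimension $2N-1$, where $\mu$ denotes any further parameters. Its equilibria are the steady states. Its Jacobian $J$ has the spectrum of the full Jacobian in the rotating frame, with one zero eigenvalue removed.

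*Lemma. Suppose the equilibria near $(z_*,0,0)$ are exactly $z=Z(t,\mu)$, $\epsilon=F(t,\mu)$, with $Z$ and $F$ analytic. At $t=\mu=0$, suppose that $Z=z_*$, $F=\partial_tF=0$ and $\partial_tZ\neq0$. Suppose that $J$ has a simple eigenvalue zero and that its other eigenvalues have negative real parts. Normalize its left null vector by $\ell\cdot\partial_tZ=1$, and put $c=\ell\cdot\partial_\epsilon V$. Then the local dynamics reduces to*

$$\dot t=C(t,\epsilon,\mu)\,[\epsilon-F(t,\mu)],\qquad C(0,0,0)=c, \tag{S1}$$

*with $C$ continuous. If $c>0$, an equilibrium is stable when $F-\epsilon$ crosses zero upward, and unstable when it crosses downward.*

*Proof.* Since $\partial_tF=0$, the vector $\partial_tZ$ spans the kernel of $J$. The normalization is possible because the eigenvalue is simple.

The center manifold theorem with parameters [14] gives a one-dimensional attracting invariant manifold. It contains all nearby equilibria, and the flow on it decides their stability. Define a coordinate $t$ on it by $\ell\cdot z=\ell\cdot Z(t,\mu)$. The flow $\dot t=h(t,\epsilon,\mu)$ vanishes on the graph $\epsilon=F(t,\mu)$, and $\ell J=0$ gives $\partial_\epsilon h=c$ at the origin. Integrating $\partial_\epsilon h$ from $F$ to $\epsilon$ yields Eq. (S1). ∎

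**Sec. 2. Order and stability of the cascade**

*Response of one pair.* For small $u$ and real $\omega$, let $P$ and $Q$ be the small solutions of

$$[L(|P|^2)-i\omega]P=u,\qquad [M(|Q|^2)-i\omega]Q=u.$$

Taking squared moduli and applying the implicit function theorem shows that $P/u$ and $Q/u$ are analytic in $(|u|^2,\omega)$. Both equal $(1-i\omega)^{-1}$ at $u=0$. Subtracting the two equations gives

$$(1-i\omega)(Q-P)+\big\{[M(|Q|^2)-1]Q-[M(|P|^2)-1]P\big\}=(L-M)(|P|^2)\,P. \tag{S2}$$

The term in braces is $O(|u|^2|Q-P|)$. By Eq. (5),

$$\Phi(u,\omega)\equiv Q-P=|u|^4u\,\varphi(|u|^2,\omega), \tag{S3}$$

where $\varphi$ is analytic and $\varphi(0,0)=1$.

*Secular equation.* Take $a>0$ and write $I=a^2$. In a steady state $b=a/(1-i\omega)$, so $u_0=a\omega/(1-i\omega)$. Applying Eq. (S3) $m$ times gives

$$u_m=a\,\omega^nU(\omega,I),$$

with $U$ analytic and $U(0,1)=1$. The imaginary and real parts of the equation for $a$ become

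$$I=1+\omega+\frac{\eta\omega^2}{1+\omega^2}-\omega^n\operatorname{Im}U,\qquad \epsilon=\omega^n\operatorname{Re}U-\frac{\eta\omega}{1+\omega^2}.$$

The first equation determines an analytic function $I(\omega,\eta)=1+\omega+O(\omega^2)$. The second is then Eq. (4). Every elimination used an invertible derivative, so the order is exactly $n$.

*Stability.* Linearize Eq. (2) at the nexus. The common input cancels in each difference $q_k-p_k$, leaving

$$\begin{aligned}
\delta\dot u_k&=-\delta u_k\quad(k\ge1), &\delta\dot a&=-2i\operatorname{Re}\delta a-\delta u_m,\\
\delta\dot b&=\delta a-\delta b, &\delta\dot p_k&=-\delta p_k+\delta u_{k-1}.
\end{aligned}$$

This system is block triangular in the order $(u_1,\dots,u_m)$, $a$, $b$, $(p_1,\dots,p_m)$. The $a$ block has the eigenvalues $0,0$, and all other eigenvalues equal $-1$. Hence $J$ has a simple zero.

Apply the lemma with $t=\omega$. The linear flow conserves $\operatorname{Re}(\delta a-\delta u_m)$. At the nexus, $\partial_\omega a=1/2$ and $\partial_\omega u_m=0$. Therefore $\ell\cdot\delta z=2\operatorname{Re}(\delta a-\delta u_m)$, and $c=2$.

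Since $n$ is odd, $F(\omega,0)$ is strictly increasing near zero. This proves the stability of the nexus and statement (i).

*Response to detuning.* Set $\epsilon=\eta=0$. Add a resonator obeying $\dot{\tilde b}=a-(1+i\Delta)\tilde b$, and add the term $i(\tilde b-b)$ to $\dot a$. In a steady state this term equals

$$\frac{\Delta\,a}{(1-i\omega)(1-i\omega+i\Delta)}.$$

The same elimination gives $\Delta=\omega^n[1+O(\omega)]$. At $\Delta=0$, the difference $\tilde b-b$ decays autonomously at rate 1. The left null vector acquires the term $2\operatorname{Re}[i(\delta\tilde b-\delta b)]$. The lemma applies with $\Delta$ in place of $\epsilon$, again with $c=2$.

**Sec. 3. Arcs, winding numbers and real splitting**

*Arcs.* At the origin $\partial_\eta\partial_\omega F=-1$, so the equation $\partial_\omega F=0$ can be solved for $\eta$. Along this curve,

$$\eta=n\omega^{n-1}[1+O(\omega)],\qquad \epsilon=-(n-1)\omega^n[1+O(\omega)],$$

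and $\partial_\omega^2F=n(n-1)\omega^{n-2}[1+O(\omega)]$. The two signs of $\omega$ thus give two arcs of double roots.

Since $n-1$ is even, $F$ has exactly one local maximum and one local minimum for small $\eta>0$. Between the arcs there are three real roots, with slopes $+,-,+$. The lemma then gives statement (ii).

*Winding numbers.* By Weierstrass preparation, the small complex roots $\omega_j$ of $F-\epsilon$ are the roots of a monic polynomial of degree $n$ with analytic coefficients. Its discriminant is $\prod_{j<k}(\omega_j-\omega_k)^2$.

For $\eta=0$, every difference $\omega_j-\omega_k$ is asymptotic to a nonzero multiple of $\epsilon^{1/n}$. The discriminant therefore vanishes to order $n-1$ in $\epsilon$. For $\epsilon=0$, every difference is asymptotic to a nonzero multiple of $\eta^{1/(n-1)}$, so the discriminant vanishes to order $n$ in $\eta$. This proves Eq. (6).

*Real splitting.* Set $\eta=0$. Let $\rho>0$ be small, and put $\rho_k=\rho^{5^{k-1}}$. In pair $k$, replace $M$ by

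$$\widetilde M_k(I)=1-5\rho_k^4+(1+5\rho_k^2)\frac I{1+2I}.$$

This changes only a pump and a constant loss. Now

$$L-\widetilde M_k=5\rho_k^4-\frac{5\rho_k^2I}{1+2I}+\frac{I^2}{(1+I)(1+2I)}.$$

Write $\omega=\rho y$ and $u_{k-1}=\rho_kv$, with $y$ and $v$ bounded. Equation (S2), with $\widetilde M_k$ in place of $M$, gives

$$u_k=\rho_k^5\big[v(|v|^4-5|v|^2+5)+O(\rho)\big].$$

Also $a=1+O(\rho)$ and $u_0=\rho[y+O(\rho)]$. The secular function therefore becomes

$$F=\rho^n\big[T^{\circ m}(y)+O(\rho)\big],\qquad T(y)=y^5-5y^3+5y,$$

where $T^{\circ m}$ is the $m$th iterate and the remainder is analytic in $(y,\rho)$.

Since $T(2\cos\theta)=2\cos5\theta$, we have $T^{\circ m}(2\cos\theta)=2\cos n\theta$. This polynomial has $n$ simple real zeros, and they persist for small $\rho$. Their slopes alternate, beginning and ending with a positive one. The lemma with $\mu=\rho$ gives statement (iii). ∎

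**Sec. 4. Upper bounds**

We use the multihomogeneous Bézout theorem [15]. Consider a square polynomial system whose unknowns are divided into groups of sizes $n_1,n_2,\dots$. Suppose equation $e$ has degree at most $d_{ei}$ in group $i$. Then the multiplicities of its isolated complex solutions sum to at most the coefficient of $\prod_iX_i^{n_i}$ in $\prod_e\sum_id_{ei}X_i$.

*General networks.* Label the resonators so that $\psi_1\ne0$, and take $\psi_1>0$. Put $\psi=\sqrt r\,x$ and $\bar\psi=\sqrt r\,\tilde x$, with $x_1=\tilde x_1=1$. Treat $x$ and $\tilde x$ as independent. The steady-state equations are

$$(1+s_jI_j)\big[\omega x_j-(Hx)_j-\chi_jI_jx_j\big]=iG_jx_j,$$

their conjugates in $\tilde x$, and $I_j=rx_j\tilde x_j$. The prefactor is omitted when $G_j=0$. These local changes of variables preserve multiplicity.

The degree in $I_j$ is at most $d=2$, and at most $d=1$ if no resonator has both nonlinearities. Assign the formal variables $X,Y,\Omega,R,\Xi_j$ to the groups $x,\tilde x,\omega,r,I_j$. The bound is the coefficient of $X^{N-1}Y^{N-1}\Omega R\prod_j\Xi_j$ in

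$$\prod_{j=1}^N(X+\Omega+d\,\Xi_j)(Y+\Omega+d\,\Xi_j)(X+Y+R+\Xi_j).$$

Extracting each $\Xi_j$ leaves $B^N$, where

$$B=d(X+Y+2\Omega)(X+Y+R)+(X+\Omega)(Y+\Omega).$$

All coefficients are nonnegative. The bound is therefore at most $\partial_\Omega\partial_RB^N$ evaluated at $X=Y=1$, $\Omega=R=0$. This value is

$$2d(4d+2)N(N-1)(4d+1)^{N-2}+2dN(4d+1)^{N-1}<\tfrac12N^2(4d+1)^N.$$

*One saturable gain.* Let resonator 1 be the only nonlinear one. If $\psi_1=0$, every multiple of $\psi$ is a steady state, and the order is not finite. So $\psi_1\ne0$.

The difference of the two equations for resonator 1 determines $r$, because the gain has a nonzero derivative. Their sum is $2\omega=(Hx)_1+(\bar H\tilde x)_1$. The other equations are $\omega x_j=(Hx)_j$ and their conjugates. The coefficient of $X^{N-1}Y^{N-1}\Omega$ in

$$(X+\Omega)^{N-1}(Y+\Omega)^{N-1}(X+Y+\Omega)$$

is $2N-1$. ∎

**Sec. 5. The reciprocal cascade**

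*Reciprocity.* Define the quadratic form

$$\mathcal W=\sum_{k=0}^mu_{k-1}w_k-\tfrac12u_m^2.$$

Let $\sigma_j=-1$ for resonators with the superscript $-$, and $\sigma_j=1$ otherwise. The coupling terms in Eq. (8) are $2\sigma_j\,\partial\mathcal W/\partial\psi_j$. Their matrix is thus $\operatorname{diag}(\sigma)S$ with $S$ symmetric.

Substitute $\psi=E\hat\psi$ with $E=\operatorname{diag}(\sqrt{\sigma_j})$. All intensities are unchanged, and the coupling matrix becomes $ESE$, which is symmetric.

*Secular equation.* The base state has $a=p_0^\pm=q_0^\pm=1$ and $\omega=0$, and all other amplitudes vanish. Let $\Phi_k=Q_k-P_k$ be the response of stage $k$, defined as in Sec. 2. For $k\ge1$ it is given by Eq. (S3).

For stage 0 we take the solutions near 1. To first order,

$$P_0(1+\delta,\omega)=1+\tfrac12\operatorname{Re}\delta+i(\operatorname{Im}\delta+\omega),\qquad Q_0(1+\delta,\omega)=1+\delta+i\omega.$$

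Hence $\Phi_0(1+\delta,\omega)=\frac12\operatorname{Re}\delta+O(|\delta|^2+\omega^2)$.

Since $u_k\pm w_k=q_k^\pm-p_k^\mp$, the steady-state equations are

$$u_k\pm w_k=\Phi_k(u_{k-1}\pm w_{k+1},\omega),\qquad \omega=\chi t-\frac{2\operatorname{Im}w_0}a,\qquad \epsilon=-\frac{2\operatorname{Re}w_0}a, \tag{S4}$$

with $a=\sqrt{1+t}$. Linearizing all but the last equation gives successively $\delta u_k=\delta w_k=0$ for $k\ge1$, $\delta w_0=0$, $\delta u_0=\delta t/4$ and $\delta\omega=\chi\,\delta t$. The implicit function theorem therefore determines every unknown analytically in $t$, with $u_0=t/4+O(t^2)$.

For $k\ge1$, Eqs. (S3) and (S4) imply, for some constant $K$,

$$|u_k|\le K(|u_{k-1}|+|w_{k+1}|)^5,\qquad |w_k|\le K(|u_{k-1}|+|w_{k+1}|)^4|w_{k+1}|.$$

Suppose $w_{k+1}=O(u_k)$, which holds for $k=m$. The first inequality gives $u_k=O(u_{k-1}^5)$, and so $w_{k+1}=O(u_{k-1}^5)$. The second then gives $w_k=O(u_{k-1})$. By downward induction, $w_{k+1}=O(u_{k-1}^5)$ for all $1\le k\le m$.

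We may therefore expand Eq. (S4) in $w_{k+1}$. All leading coefficients are real, and the derivative of $|u|^4u$ along the real axis is $5u^4$. Thus

$$u_k=(t/4)^{5^k}[1+O(t)],\qquad w_k=5u_{k-1}^4w_{k+1}[1+O(t)].$$

Starting from $w_{m+1}=-u_m$ and using $\sum_{k=1}^m4\cdot5^{k-1}=5^m-1$, we obtain

$$w_1=-5^m(t/4)^{n'}[1+O(t)].$$

Finally, $w_0=\frac12\operatorname{Re}w_1+O(tw_1)$. Substitution in Eq. (S4) proves Eq. (9).

*Stability.* The linearization is block triangular in the following order:

1. The variables $u_k,w_k$ with $k\ge1$, which decay autonomously at rate 1.
2. The differences $p_0^+-p_0^-$ and $q_0^+-q_0^-$, with eigenvalues $-1$ and $-2$.
3. The amplitude $a$, with eigenvalues $0,0$.
4. The sums $p_0^++p_0^-$ and $q_0^++q_0^-$, with eigenvalues $-1$ and $-2$.
5. The remaining combinations in stages $k\ge1$, with eigenvalue $-1$.

Hence $J$ has a simple zero, and its other eigenvalues are negative.

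To first order, $\operatorname{Re}\delta\dot a=\epsilon+2\operatorname{Re}\delta w_0$. The signal $\delta w_0$ involves only the decaying variables of groups 1 and 2. So $\ell\cdot\delta z$ equals $2\operatorname{Re}\delta a$ plus a combination of those variables, on which $\epsilon$ does not act directly. Thus $c=2$. Since $n'$ is odd, the lemma proves stability. ∎

**Sec. 6. The fifth-order dimer**

*Secular equation.* A steady state has $\psi_A\ne0$. Eliminating $\psi_B$ from Eq. (10) gives

$$y(\omega)\equiv\omega-\frac{\kappa^2}{\omega+il}=\omega_A+\chi I+ig(I). \tag{S5}$$

The imaginary part yields

$$1+I=\frac{G}{\gamma+\kappa^2l/(\omega^2+l^2)}.$$

Inserting this in the real part and clearing denominators gives a polynomial of degree at most five, for any parameters. This proves the last statement of Result 4.

For the parameters in Eq. (11), $l^2+\kappa^2l/\gamma=\beta^2$, and the real part becomes

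$$\omega_A-\omega_A^*=\omega+5-\frac{\kappa^2\omega}{\omega^2+l^2}+\frac{\chi GD/\gamma}{\omega^2+\beta^2}. \tag{S6}$$

The choices of $l$ and $\beta$ give

$$(1+il)^5=-i\sec^5(3\pi/10),\qquad (1+i\beta)^5=\sec^5(2\pi/5).$$

By these identities and Eq. (11), the right-hand sides of Eqs. (12) and (S6) have equal residues at $\pm il$ and $\pm i\beta$. Both have the polynomial part $\omega+5$, so they are equal. Call this function $F(\omega)$.

Put $\theta=\kappa^2/(1+l^2)\approx0.472$. At $\omega=-1$, the intensity is positive whenever $G>\gamma+\theta l\approx0.898$. Also $dI/d\omega\ne0$ there.

*Stability.* Perturb a steady state by $\psi_A\to\psi_A(1+\zeta)$ and $\psi_B\to\psi_B(1+\xi)$. Define

$$\sigma_1=l-i\omega,\qquad \sigma_2=\sigma_1-\kappa^2/\sigma_1,\qquad \nu=I[-g'(I)+i\chi],$$

so that $\operatorname{Re}\nu>0$. The linearized equations are

$$\dot\zeta=(\sigma_1-\sigma_2)(\zeta-\xi)-2\nu\operatorname{Re}\zeta,\qquad \dot\xi=\sigma_1(\zeta-\xi).$$

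They close on $\operatorname{Re}\zeta$ and $\zeta-\xi$. The characteristic polynomial is $\lambda^3+c_2\lambda^2+c_1\lambda+c_0$, with

$$c_2=2\operatorname{Re}(\sigma_2+\nu),\qquad c_1=|\sigma_2|^2+2\operatorname{Re}[\nu(\sigma_1+\bar\sigma_2)],\qquad c_0=2\operatorname{Re}(\nu\sigma_1\bar\sigma_2).$$

Let $\alpha=-\chi/g'=\operatorname{Im}\nu/\operatorname{Re}\nu$. Differentiating Eq. (S5) gives $F'=\operatorname{Re}y'+\alpha\operatorname{Im}y'$, where $y'=\sigma_2/\sigma_1$. Therefore

$$c_0=2|\sigma_1|^2(\operatorname{Re}\nu)\,F'(\omega).$$

At $\omega=-1$ we have $c_0=0$ and $\alpha=\chi G/(\gamma+\theta l)^2\approx-1.902$. Moreover,

$$\operatorname{Re}\sigma_2=(1-\theta)l>0,\qquad \operatorname{Re}[\nu(\sigma_1+\bar\sigma_2)]=[(2-\theta)l+\alpha\theta]\operatorname{Re}\nu>0,$$

since the last bracket is approximately $1.20$. Thus $c_1,c_2>0$. The zero eigenvalue is simple, and the other two have negative real parts.

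Apply the lemma with $t=\omega+1$ and $\epsilon=\omega_A-\omega_A^*$. At nearby steady states, the small eigenvalue is asymptotic to $-c_0/c_1$. By Eq. (S1), it also equals $-CF'$. Hence $c=2|\sigma_1|^2\operatorname{Re}\nu/c_1>0$. Since $F$ crosses zero upward at $\omega=-1$, the fifth-order state is stable. ∎
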